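\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\def\dd{\mathinner{.\,.}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\per}{\textsf{per}}
\newcommand{\core}{\textsf{core}}
\newcommand{\cP}{\mathcal{P}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}{Fact}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[definition]{Remark}
\newtheorem{claim}{Claim}

\title{Tight bounds on the number of runs in two and more dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{2D-run} is a subarray of a two-dimensional string that is periodic in both directions and cannot be enlarged without changing one of its periods.
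Charalampopoulos, Radoszewski, Rytter, Waleń and Zuba (\emph{ESA}, 2020) bounded the number of 2D-runs in an $n\times n$ array by $\cO(n^2\log^2 n)$, and Gawrychowski, Ghazawi and Landau (\emph{SPIRE}, 2021) found arrays with $\Omega(n^2\log n)$ of them.
We close this gap: the maximum is $\Theta(n^2\log n)$. More generally, it is $\Theta(mn\log m)$ for $m\times n$ arrays, for all $2\le m\le n$.
As a consequence, the algorithm of Amir et al.\ (\emph{Theoretical Computer Science}, 2020) lists all 2D-runs of an $n\times n$ array in $\cO(n^2\log n)$ time.

We then determine the maximum number of runs, up to a constant factor, for arrays of every fixed dimension $d$ and every shape. For a $d$-dimensional cube of side $n$ with $d\ge3$ it is $\Theta(n^{2d-2})$, with no logarithmic factor. The upper bounds hold over any alphabet and are attained over a binary one.
\end{abstract}

\section{Introduction}
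A run of a string is a periodic fragment that is maximal for its period. Runs describe all repetitions of a string, and they are useful in algorithms because this description is short. Kolpakov and Kucherov~\cite{KK} proved that a string of length $n$ has $\cO(n)$ runs, and Bannai et al.~\cite{Bannai} that it has fewer than $n$.

Amir, Landau, Marcus and Sokol~\cite{ALMS} carried the notion over to two dimensions. They bounded the number of \emph{2D-runs} of an $n\times n$ array by $\cO(n^3)$ and showed how to list them in $\cO(n^2\log n+\textsf{output})$ time. Charalampopoulos, Radoszewski, Rytter, Waleń and Zuba~\cite{CRRWZ} lowered the bound to $\cO(n^2\log^2n)$. They obtained the same bound for distinct \emph{quartics}, which are arrays made of $2\times2$ equal blocks, and conjectured that both quantities are $\cO(n^2)$. Gawrychowski, Ghazawi and Landau~\cite{GGL} refuted both conjectures with lower bounds of $\Omega(n^2\log n)$.

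For quartics, a matching upper bound was proved by Charalampopoulos, Gawrychowski and Ghazawi~\cite{CGG}, who posed the number of 2D-runs as an open problem. To our knowledge, $\Omega(n^2\log n)$ and $\cO(n^2\log^2n)$ have remained the best bounds. In this paper we solve the problem, together with its versions for rectangular arrays and for higher dimensions.

\paragraph{Our Results:}
\begin{itemize}
\item An $m\times n$ array with $2\le m\le n$ has $\cO(mn\log m)$ 2D-runs. Hence the algorithm of~\cite{ALMS} takes $\cO(n^2\log n)$ time on every $n\times n$ array {\bf (Section~\ref{sec:upper})}.
\item This bound is attained by binary arrays for all $m$ and $n$. We show this by adapting the constructions of~\cite{CRRWZ,GGL} {\bf (Section~\ref{sec:lower})}.
\item Let $\rho(n_1,\ldots,n_d)$ be the maximum number of runs in an $n_1\times\cdots\times n_d$ array, where $2\le n_1\le\cdots\le n_d$. For every fixed $d\ge3$ we prove
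\[\rho(n_1,\ldots,n_d)=\Theta\Big(n_{d-1}n_d\big((n_1\cdots n_{d-2})^2+\rho(n_1,\ldots,n_{d-2})\log n_{d-1}\big)\Big).\]
With the cases $d=1,2$, this gives the order of $\rho$ for all shapes. For cubes with $d\ge 3$ it is $\Theta(n^{2d-2})$ {\bf (Section~\ref{sec:higher})}.
\end{itemize}

The idea of the upper bound is as follows. Suppose that each position of a 1D-string were in only $\cO(1)$ runs of length about $w$, for every $w$. For $h\le w$, each cell of an array would then be in $\cO(h^2)$ 2D-runs of size about $h\times w$, namely $\cO(1)$ for each choice of the top and bottom row. There would be $\cO(mn\cdot h/w)$ such 2D-runs, and summing over powers of two $h,w$ would cost only one logarithm.

The supposition is false, but it fails only because of chains of nested runs. These are the \emph{secondary} runs of G\k{a}sieniec, Kolpakov and Potapov~\cite{GKP,Kolpakov}, which we treat in Section~\ref{sec:1d}. We apply the count above to the outermost 2D-run of each chain. The main new step, Lemma~\ref{lem:padded}, shows that there are only $\cO(mn)$ remaining 2D-runs, over all sizes together.

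\section{Preliminaries}\label{sec:prelim}
Logarithms are binary and intervals consist of integers. For $I=[i,j]$ we write $I^+=[i-1,j+1]$. An interval $I$ has \emph{class} $a$ if $2^a\le|I|<2^{a+1}$. A \emph{dyadic} interval is one of the form $[k2^a+1,(k+1)2^a]$ for integers $k,a\ge0$. There are fewer than $2n$ dyadic intervals in $[1,n]$. Each interval of length at least $2^{a+1}$ contains a dyadic interval of length $2^a$.

\paragraph{1D-Strings.}
For a string $S$ and $I=[i,j]$, let $S[I]=S[i\dd j]$ be the fragment of $S$ on the positions of $I$. An integer $p\ge1$ is a \emph{period} of $S$ if $S[x]=S[x+p]$ whenever both positions exist. The smallest period is $\per(S)$, and $S$ is \emph{periodic} if $\per(S)\le|S|/2$. When $S$ is fixed, we apply these terms to an interval $I$, meaning $S[I]$.

A \emph{run} of $S$ is a periodic interval $R$ such that no extension of $R$ by one position of $S$ has period $p=\per(R)$. We call $p$ \emph{the} period of the run. Each periodic interval lies in a unique run with the same smallest period, and we say that this run \emph{extends} it. The \emph{head} of a run $[i,j]$ with period $p$ is the interval $[i,j-p]$. It is a maximal interval of positions $x$ with $S[x]=S[x+p]$, which gives the following.

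\begin{observation}\label{obs:head}
A run of $S$ is determined by its period and any one position of its head.
\end{observation}

\begin{lemma}[Periodicity Lemma, Fine and Wilf~\cite{FW}]\label{lem:FW}
A string with periods $p$ and $q$ and length at least $p+q$ has period $\gcd(p,q)$.
\end{lemma}

We use the following standard properties of periodic strings.

\begin{fact}\label{fct:per}
Let $U$ be periodic and $p=\per(U)$.
\begin{enumerate}[(a)]
\item Let $r\le|U|/2$ be a period of $U$. An extension of $U$ by one letter has period $r$ if and only if it has period $p$.
\item Every fragment of $U$ of length at least $2p$ has smallest period $p$.
\item Two occurrences in $U$ of the same string of length $p$ start at least $p$ positions apart.
\end{enumerate}
\end{fact}
\begin{proof}
In (a), $p$ divides $r$ by Lemma~\ref{lem:FW}, so the letters of $U$ at distances $p$ and $r$ from the new letter are equal. In (b), the smallest period of the fragment divides $p$ by Lemma~\ref{lem:FW}, so it is a period of $U$. In (c), occurrences at distance $0<\delta<p$ would make $U[1\dd p]$ invariant under rotation by $\delta$. Then $\gcd(\delta,p)<p$ would be a period of $U$.
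\end{proof}

Two strings are \emph{similar} if one is obtained from the other by a one-to-one renaming of letters. Corresponding fragments of similar strings have the same periods.

\paragraph{2D-Strings.}
Let $A$ be an $m\times n$ array and let $A[I,J]$ be its subarray on rows $I$ and columns $J$. For an interval $I$ of rows, $H_I$ is the string of length $n$ whose $j$th letter is the content of $A[I,j]$. For an interval $J$ of columns, $V_J$ is the string of length $m$ whose $i$th letter is the content of $A[i,J]$. The \emph{horizontal} and \emph{vertical} periods of $A[I,J]$ are the periods of $H_I[J]$ and of $V_J[I]$, respectively.

The rectangle $I\times J$ is a \emph{2D-run}~\cite{ALMS} if $A[I,J]$ is periodic in both directions and adding any adjacent row or column changes its smallest horizontal or its smallest vertical period. As usual, 2D-runs at different positions are counted separately. A rectangle $I\times J$ has \emph{class} $(a,b)$ if $I$ has class $a$ and $J$ has class $b$.

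A new column that preserves the smallest horizontal period is a copy of an old column, so it preserves all vertical periods. The symmetric statement holds for rows. Thus the definition can be restated.

\begin{observation}\label{obs:def}
$I\times J$ is a 2D-run if and only if $J$ is a run of $H_I$ and $I$ is a run of $V_J$.
\end{observation}

Likewise, deleting repeated rows does not affect which columns are equal.

\begin{observation}\label{obs:similar}
If $K\subseteq I$ and every row of $A[I,J]$ equals some row of $A[K,J]$, then $H_K[J]$ and $H_I[J]$ are similar. The same holds with rows and columns exchanged.
\end{observation}

\paragraph{Higher Dimensions.}
Let $P=I_1\times\cdots\times I_d$ be a box in an $n_1\times\cdots\times n_d$ array. The \emph{$t$th string} of $P$ has length $n_t$, and its $x$th letter is the content of the layer obtained from $P$ by replacing $I_t$ with $\{x\}$. The box is a \emph{run} if $I_t$ is a run of its $t$th string for every $t$. As above, this means that $P$ is periodic in all $d$ directions and adding any adjacent layer changes one of its smallest periods. The maximum number of runs over all arrays of this shape is $\rho(n_1,\ldots,n_d)$. Hidden constants may depend on $d$ and on nothing else.

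We have $\rho(n)=\Theta(n)$ for $n\ge2$. The upper bound is from~\cite{KK}, and the prefixes of $00110011\cdots$ give the lower bound.

\section{Primary and Secondary Runs in 1D-Strings}\label{sec:1d}
In this section we fix a string $S$. Many long runs can share a position: in $(01)^k(10)^k$ there are $\Theta(k)$ runs of length $\Theta(k)$ around the middle. G\k{a}sieniec, Kolpakov and Potapov~\cite{GKP} and Kolpakov~\cite{Kolpakov} isolated this phenomenon by dividing runs into primary and secondary ones. Lemmas~\ref{lem:chain} and~\ref{lem:local} are variants of results in~\cite{Kolpakov}. We prove them here because our definition is slightly different.

\begin{definition}
Let $R$ be a run with period $p$ and head $B$, and let $q=\per(B)$. The run is \emph{secondary} if $q\le p/8$, and \emph{primary} otherwise. The \emph{base} of a secondary run $R$ is the run that extends $B$. Its \emph{tag} is the leftmost dyadic interval of length $\lambda$ contained in $R$, where $\lambda$ is the power of two with $2q\le\lambda<4q$.
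\end{definition}

Both the base and the tag exist, since $|B|\ge p\ge8q$. We first show that secondary runs with a common base form a chain.

\begin{lemma}[cf.~\cite{Kolpakov}]\label{lem:chain}
Let $R=[i,j]$ be a secondary run with period $p$, whose base has period $q$ and ends at position $e$. Then
\begin{equation}\label{eq:ends}
e-p-q+1<i\le e-p+1\qquad\text{and}\qquad e+p-q<j\le e+p.
\end{equation}
If $R'\ne R$ is a secondary run with the same base and with period $p'\ge p$, then $p'\ge p+q$ and $R^+\subseteq R'$.
\end{lemma}
\begin{proof}
The base contains the head, so $e\ge j-p\ge i+p-1$. This gives the two weak inequalities. The intervals $[i,e]$ and $[i+p,j]$ cover $R$. Both have period $q$, the second because it carries a copy of the head. If $e\ge i+p+q-1$, they share at least $q$ positions, and then $R$ has period $q<p$, which is impossible. Hence $i>e-p-q+1$, and so $j\ge i+2p-1>e+p-q$.

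By~\eqref{eq:ends} and $p\ge8q$, the interval $[e-p+1,e-p+q]$ lies in the head of $R$. It is therefore an occurrence of $S[e+1\dd e+q]$ inside the base. The same holds for $R'=[i',j']$ with $p'$ in place of $p$. Observation~\ref{obs:head} now excludes $p'=p$, and Fact~\ref{fct:per}(c) gives $p'\ge p+q$. Finally, \eqref{eq:ends} for both runs yields
\[i'\le e-p'+1\le e-p-q+1<i\qquad\text{and}\qquad j'>e+p'-q\ge e+p\ge j.\qedhere\]
\end{proof}

The tag can be much shorter than its run, but it nearly identifies the run.

\begin{lemma}\label{lem:tag}
Let $R$ be a secondary run with tag $Y$, let its base end at position $e$, and let $g=e-\min Y+1$.
\begin{enumerate}[(a)]
\item The base of $R$ is the run that extends $Y$, and every letter of $S[R]$ occurs in $S[Y]$.
\item We have $e+1\in R$ and $g\le|R|<6g$.
\item At most five secondary runs of $S$ have tag $Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
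We keep the notation of Lemma~\ref{lem:chain} and put $y=\min Y$. Then $i\le y<i+4q$ and $2q\le|Y|<4q$. So $Y$ lies within the first $8q\le p$ positions of $R$, and hence in the head.

(a) By Fact~\ref{fct:per}(b), $\per(Y)=q$, so the base extends $Y$. Every letter of $R$ occurs in the head, and every letter of the head occurs among any $q$ of its consecutive positions.

(b) By~\eqref{eq:ends} we have $i\le y\le e<j$, so $e+1\in R$ and $g\le|R|$. Moreover, $g\ge i+p-y>p-4q\ge p/2$ and $|R|<2p+q<3p$.

(c) By (a), $Y$ determines the base, and hence $q$, $e$ and $g$. From~\eqref{eq:ends} and $y-4q<i\le y$ we get $g-q<p<g+4q$. By Lemma~\ref{lem:chain}, the periods of different secondary runs with this base differ by at least $q$.
\end{proof}

The next lemma says that chains are the only way for many runs of one class to share a position. Its proof locates a repetition either by a non-periodic piece or by a place where a period breaks. This device is familiar from work on gapped repeats~\cite{CKK,GIIKM}.

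\begin{lemma}[cf.~\cite{Kolpakov}]\label{lem:local}
Consider the runs of class $a$ that contain a given position $x$. Only $\cO(1)$ of them are primary, and the secondary ones have $\cO(1)$ different bases.
\end{lemma}
\begin{proof}
Let $\ell=2^a$. The runs in question lie in $W=[x-2\ell,x+2\ell]$, so we may assume $a\ge6$. Their periods are less than $\ell$ and their heads have length at least $\ell/2$.

Let $U\subseteq W$ be an interval with $|U|\ge\ell/2$ and $\per(U)\le\ell/8$. It contains one of the $\cO(1)$ dyadic intervals of length $\ell/4$ in $W$. By Fact~\ref{fct:per}(b), the run that extends $U$ also extends that dyadic interval. So only $\cO(1)$ runs extend intervals $U$ of this kind. They include the bases of all our secondary runs, and all our runs with period at most $\ell/8$.

It remains to count the primary runs with period $p>\ell/8$. Put $\mu=\ell/64$. The head $B$ of such a run satisfies $\per(B)>p/8>\mu$. Choose a dyadic interval $D\subseteq B$ of length $2\mu$, and define an interval $Z$ with $D\subseteq Z\subseteq B$ and $\per(Z)>\mu$ as follows.
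\begin{itemize}
\item If $\per(D)>\mu$, let $Z=D$.
\item Otherwise, let $Q$ be the run that extends $D$. Since $\per(B)>\mu$, we have $B\not\subseteq Q$. So $B$ contains the position just before $Q$ or the position just after $Q$. Let $Z$ be the smallest interval containing $D$ and this position. If $\per(Z)\le\mu$, then Fact~\ref{fct:per}(b) would give $\per(Z)=\per(D)$ and thus $Z\subseteq Q$, which is false.
\end{itemize}
There are $\cO(1)$ possibilities for $D$, and for each of them at most two for $Z$. As $Z\subseteq B$, the string $S[Z]$ occurs again $p$ positions to the right of $Z$. Occurrences of $S[Z]$ are more than $\mu$ apart and $p<64\mu$, so $Z$ leaves at most $64$ possibilities for $p$. By Observation~\ref{obs:head}, $Z$ and $p$ determine the run.
\end{proof}

\section{Optimal Upper Bound for 2D-Runs}\label{sec:upper}
We fix an $m\times n$ array $A$ and divide its 2D-runs into two kinds.

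\begin{definition}
A 2D-run $I\times J$ is \emph{horizontally padded} if $J$ is a secondary run of $H_I$, $J^+\subseteq[1,n]$, and $A[I,J^+]$ is vertically periodic. \emph{Vertically padded} 2D-runs are defined symmetrically. A 2D-run is \emph{padded} if it is padded in at least one direction, and \emph{bare} otherwise.
\end{definition}

Let us first bound the number of bare 2D-runs locally.

\begin{lemma}\label{lem:bare}
Each cell of $A$ lies in $\cO(4^{\min(a,b)})$ bare 2D-runs of class $(a,b)$.
\end{lemma}
\begin{proof}
By symmetry assume $a\le b$. There are $\cO(4^a)$ intervals $I$ of class $a$ that contain the row of the cell. Fix one of them. We show that there are $\cO(1)$ intervals $J$ of class $b$ that contain the column of the cell and make $I\times J$ a bare 2D-run.

By Lemma~\ref{lem:local} for $H_I$, it suffices to show that no two of these intervals are secondary runs of $H_I$ with the same base. Suppose that $J_1\ne J_2$ are. By Lemma~\ref{lem:chain} we may assume $J_1^+\subseteq J_2$. The subarray $A[I,J_2]$ is vertically periodic, and so is its part $A[I,J_1^+]$. Thus $I\times J_1$ is padded, a contradiction.
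\end{proof}

We now turn to padded 2D-runs. Amir et al.~\cite{ALMS} related 2D-runs to runs of strips that contain at least half of their rows. In general, the run of the strip may be wider than the 2D-run. We will see that padding forces the two to have exactly the same columns.

For an interval $I$ of class $a$, let $\core(I)$ be the union of the dyadic intervals of length $\lceil2^{a-2}\rceil$ contained in $I$. It omits fewer than $2^{a-2}$ positions at each end of $I$, and it consists of at most eight consecutive dyadic intervals of that length. This implies the following.

\begin{observation}\label{obs:core}
We have $|\core(I)|\ge|I|/2$. The intervals of class $a$ in $[1,m]$ have $\cO(m/2^a)$ different cores. Those among them that contain a given position have $\cO(1)$ different cores.
\end{observation}

\begin{lemma}\label{lem:padded}
There are $\cO(mn)$ padded 2D-runs in $A$.
\end{lemma}
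\begin{proof}
By symmetry it suffices to count horizontally padded 2D-runs $I\times J$. To each of them we assign the pair $(K,Y)$, where $K=\core(I)$ and $Y$ is the tag of $J$ in $H_I$. Since $Y$ is dyadic, it takes fewer than $2n$ values.

\begin{claim}\label{clm:J}
For a given pair $(K,Y)$ there are at most five possibilities for $J$.
\end{claim}
\begin{proof}
The subarray $A[I,J^+]$ has a vertical period of at most $|I|/2\le|K|$, so each of its rows equals a row of $A[K,J^+]$. By Observation~\ref{obs:similar}, $H_K[J^+]$ and $H_I[J^+]$ are similar. Whether $J$ is a run, whether it is secondary, and which interval is its tag all depend only on the equalities between letters within $J^+$. Hence $J$ is a secondary run of $H_K$ with tag $Y$. Now apply Lemma~\ref{lem:tag}(c) to $H_K$.
\end{proof}

Recall that $I$ is a run of $V_J$. We distinguish two cases.

\medskip\noindent\textbf{Case 1: $I$ is a primary run of $V_J$.}
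Fix the class $a$ of $I$. There are $\cO(m/2^a)$ choices for $K$, fewer than $2n$ for $Y$, and then at most five for $J$. The interval $I$ is a primary run of $V_J$ of class $a$ that contains $\min K$, so Lemma~\ref{lem:local} leaves $\cO(1)$ choices for it. The total is $\sum_{a\ge1}\cO(mn/2^a)=\cO(mn)$.

\medskip\noindent\textbf{Case 2: $I$ is a secondary run of $V_J$.}
Let $X$ be the tag of $I$ in $V_J$. There are fewer than $4mn$ pairs $(X,Y)$ of dyadic intervals, so it suffices to show that each pair arises from $\cO(1)$ 2D-runs.

\begin{claim}\label{clm:K}
For a given pair $(X,Y)$ there are $\cO(1)$ possibilities for $K$.
\end{claim}
\begin{proof}
By Lemma~\ref{lem:tag}(a) for $H_I$, each column of $A[I,J]$ equals a column of $A[I,Y]$. So $V_Y[I]$ and $V_J[I]$ are similar, by Observation~\ref{obs:similar}.

Let $e$ be the last position of the run of $V_J$ that extends $X$. By Lemma~\ref{lem:tag}(a) and (b) for $V_J$, this run is the base of $I$, and $e+1\in I$. Thus the mismatch that ends it lies within $I$. By similarity, the run of $V_Y$ that extends $X$ also ends at $e$. This shows that $e$ is determined by $X$ and $Y$, and so is $g=e-\min X+1$.

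By Lemma~\ref{lem:tag}(b) we have $g\le|I|<6g$, which leaves at most four possibilities for the class of $I$. Since $I$ contains $\min X$, Observation~\ref{obs:core} leaves $\cO(1)$ cores for each class.
\end{proof}

Given $(X,Y)$, Claims~\ref{clm:K} and~\ref{clm:J} leave $\cO(1)$ choices for $J$. Given also $J$, the interval $I$ is a secondary run of $V_J$ with tag $X$, so Lemma~\ref{lem:tag}(c) leaves at most five choices for it.
\end{proof}

The main theorem follows by adding up the two kinds.

\begin{theorem}\label{thm:main}
An $m\times n$ array with $2\le m\le n$ has $\cO(mn\log m)$ 2D-runs. In particular, an $n\times n$ array has $\cO(n^2\log n)$ 2D-runs.
\end{theorem}
\begin{proof}
A rectangle of class $(a,b)$ has at least $2^{a+b}$ cells. By Lemma~\ref{lem:bare}, the number of bare 2D-runs of this class is therefore
\begin{equation}\label{eq:class}
\cO\big(mn\cdot4^{\min(a,b)}/2^{a+b}\big)=\cO\big(mn\cdot2^{-|a-b|}\big).
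\end{equation}
We have $1\le a\le\log m$, and $\sum_b2^{-|a-b|}\le3$ for each $a$. So there are $\cO(mn\log m)$ bare 2D-runs. Lemma~\ref{lem:padded} bounds the others.
\end{proof}

\begin{remark}
Summing~\eqref{eq:class} only over $2^{|a-b|}>\alpha/2$ shows that there are $\cO(mn+mn\log m/\alpha)$ 2D-runs in which one side is at least $\alpha$ times the other. So the $\cO(n^2)$ bound conjectured in~\cite{CRRWZ}, although false in general, holds for the 2D-runs with aspect ratio at least $\log n$.
\end{remark}

Amir et al.~\cite{ALMS} compute all 2D-runs of an $n\times n$ array in $\cO(n^2\log n+\textsf{output})$ time, where $\textsf{output}$ is their number. Theorem~\ref{thm:main} removes the second term.

\begin{corollary}
The 2D-runs of an $n\times n$ array can be listed in $\cO(n^2\log n)$ time.
\end{corollary}

\section{Lower Bounds for Arrays of All Shapes}\label{sec:lower}
For an infinite family of square arrays, Theorem~\ref{thm:main} is matched by~\cite{GGL}. Here we cover all shapes. In this section coordinates start from $0$, and $\oplus$ is addition modulo $2$. The first construction is a $d$-dimensional version of the array with two marked corners in~\cite[Figure~3]{CRRWZ}.

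\begin{lemma}\label{lem:corners}
For $d\ge2$ and $2\le n_1\le\cdots\le n_d$, there is a binary $n_1\times\cdots\times n_d$ array with $\Omega\big((n_1\cdots n_{d-2})^2\,n_{d-1}n_d\big)$ runs.
\end{lemma}
\begin{proof}
We first fill a block of size $w_1\times\cdots\times w_d$, where $w_t=n_t$ for $t<d$ and $w_d=n_{d-1}$. For a cell $x$, let $\sigma(x)$ be the sum of its coordinates, and let $\bar x$ be the cell with $\bar x_t=w_t-1-x_t$. Put $c_t=\lfloor n_t/(4d)\rfloor$ for $t<d$, and $c=\sum_{t<d}c_t\le w_d/4$. A cell $x$ holds $1$ if $\sigma(x)<c$ or $\sigma(\bar x)<c$, and $0$ otherwise.

Let $U$ be the set of cells $u$ with $\sigma(u)=c$ and $u_t\le c_t$ for all $t<d$. Then $|U|=\prod_{t<d}(c_t+1)=\Omega(n_1\cdots n_{d-1})$. For $u,v\in U$, consider the box with lowest corner $u$ and highest corner $\bar v$. Its $t$th side has length at least $w_t-2\lfloor w_t/4\rfloor\ge2$, and it contains only zeros. Each adjacent layer inside the block contains a $1$, next to $u$ or to $\bar v$. So the block has at least $|U|^2$ runs that consist of zeros.

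Place $\lfloor(n_d+1)/(n_{d-1}+1)\rfloor=\Omega(n_d/n_{d-1})$ copies of the block along the last direction, separated by single layers, and fill all other cells with ones. All the boxes above remain runs.
\end{proof}

The second construction is that of Gawrychowski, Ghazawi and Landau~\cite{GGL}, with its levels combined by $\oplus$.

\begin{lemma}[cf.~\cite{GGL}]\label{lem:levels}
For all $2\le m\le n$, there is a binary $m\times n$ array with $\Omega(mn\log m)$ 2D-runs.
\end{lemma}
\begin{proof}
For $m<16$, use Lemma~\ref{lem:corners} with $d=2$. Otherwise let $L=\lfloor\log_4m\rfloor\ge2$. For $k\ge1$ and $s=4^{k-1}$, let $G_k$ be the $4s\times4s$ binary array with $G_k[x,y]=1$ exactly when $x+y\in\{s-1,7s-1\}$. Its ones are the antidiagonals of the top-left and bottom-right $s\times s$ squares. Define
\[A[x,y]=\bigoplus_{k=1}^{L}G_k[x\bmod4^k,\;y\bmod4^k].\]

A \emph{$k$-block} is a $4^k\times4^k$ subarray whose top-left coordinates are divisible by $4^k$. It is \emph{clean} if the summands with indices $j>k$ all vanish on it. A $j$-block consists of $16^{j-k}$ $k$-blocks, and the ones of $G_j$ meet $2\cdot4^{j-k-1}$ of them. So in each $L$-block the fraction of $k$-blocks that are not clean is at most $\sum_{t\ge1}\frac12\cdot4^{-t}=\frac16$. The $L$-blocks cover at least a quarter of $A$. Hence there are $\Omega(mn/16^k)$ clean $k$-blocks for each $k\le L$.

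Fix a clean $k$-block with $k\ge2$, put $s=4^{k-1}$, and use coordinates relative to the block. Its content is $G_k\oplus F$, where $F$ has period $s$ in both directions. Consider the $(s-1)^2$ rectangles $[x,x']\times[y,y']$ with
\[x+y=s,\quad x,y\in[1,s-1],\qquad x'+y'=7s-2,\quad x',y'\in[3s,4s-2].\]
Their sides have lengths strictly between $2s$ and $4s$. Since $G_k$ vanishes on them, they have period $s$ in both directions. On the other hand, $G_k$ equals $1$ at the cells $(x-1,y)$, $(x,y-1)$, $(x'+1,y')$ and $(x',y'+1)$. So each of the four extensions breaks the period $s$, and by Fact~\ref{fct:per}(a) these rectangles are 2D-runs.

We get $\Omega(mn)$ 2D-runs for each $k\in[2,L]$, and different values of $k$ give different heights.
\end{proof}

Together with Theorem~\ref{thm:main}, this settles the two-dimensional case.

\begin{theorem}\label{thm:2d}
For all $2\le m\le n$ we have $\rho(m,n)=\Theta(mn\log m)$, and this order is attained by binary arrays.
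\end{theorem}

\section{The Number of Runs in Higher Dimensions}\label{sec:higher}
Let $d\ge3$ and let $A$ be an $n_1\times\cdots\times n_d$ array. We write its boxes as $P\times C$, where $P$ is a box in the first $d-2$ directions and $C$ is a rectangle in the last two. Let $A_P$ be the $n_{d-1}\times n_d$ array whose cell $z$ holds the content of $P\times\{z\}$. Let $A^C$ be the $(d-2)$-dimensional array whose cell $x$ holds the content of $\{x\}\times C$. By definition, $P\times C$ is a run of $A$ if and only if $C$ is a 2D-run of $A_P$ and $P$ is a run of $A^C$.

Applying Theorem~\ref{thm:main} to each $A_P$ separately may lose a logarithmic factor. The next lemma lets us show that few boxes $P$ can contribute at many scales in the same place.

\begin{lemma}\label{lem:sandwich}
Let $C\subseteq Z\subseteq C'$ be rectangles. If $P$ is a run of both $A^C$ and $A^{C'}$, then it is a run of $A^Z$.
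\end{lemma}
\begin{proof}
Fix $t\le d-2$, let $I$ be the $t$th side of $P$, and let $S_C$, $S_Z$, $S_{C'}$ be the $t$th strings of $P$ in the three arrays. Positions with equal letters in $S_{C'}$ have equal letters in $S_Z$, and positions with equal letters in $S_Z$ have equal letters in $S_C$. So $r=\per(S_{C'}[I])\le|I|/2$ is a period of $S_Z[I]$ and of $S_C[I]$.

Since $I$ is a run of $S_C$, Fact~\ref{fct:per}(a) shows that no extension of $I$ by one position has period $r$ in $S_C$. Then none has period $r$ in $S_Z$. By Fact~\ref{fct:per}(a) again, $I$ is a run of $S_Z$.
\end{proof}

\begin{theorem}\label{thm:all}
For every fixed $d\ge3$ and all $2\le n_1\le\cdots\le n_d$,
\[\rho(n_1,\ldots,n_d)=\Theta\Big(n_{d-1}n_d\big((n_1\cdots n_{d-2})^2+\rho(n_1,\ldots,n_{d-2})\log n_{d-1}\big)\Big),\]
and this order is attained by binary arrays.
\end{theorem}
\begin{proof}
Put $m=n_{d-1}$, $n=n_d$, $M=n_1\cdots n_{d-2}$ and $\rho'=\rho(n_1,\ldots,n_{d-2})$.

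\medskip\noindent\textbf{Upper bound.}
There are at most $M^2$ boxes $P$. By Lemma~\ref{lem:padded}, there are $\cO(M^2mn)$ runs $P\times C$ such that $C$ is padded in $A_P$. Call the other runs of $A$ \emph{bare}.

The \emph{middle} of an interval $I$ is obtained by deleting $\lfloor|I|/4\rfloor$ positions at each end. The middle of a rectangle is the product of the middles of its sides. For a rectangle of class $(a,b)$, it has at least $2^{a+b-2}$ cells. For $z\in[1,m]\times[1,n]$, let $\cP_{a,b}(z)$ be the set of boxes $P$ for which there is a bare run $P\times C$ such that $C$ has class $(a,b)$ and contains $z$ in its middle.

We count the pairs formed by a bare run $P\times C$ and a cell in the middle of $C$, separately for each class of $C$. By Lemma~\ref{lem:bare} for the arrays $A_P$, this shows that the number of bare runs is
\begin{equation}\label{eq:sum}
\cO\Big(\sum_z\sum_{a,b}2^{-|a-b|}\,|\cP_{a,b}(z)|\Big).
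\end{equation}

\begin{claim}\label{clm:diag}
For every cell $z$ and integer $\delta$, we have $\sum_a|\cP_{a,a+\delta}(z)|\le3M^2+\rho'\log m$.
\end{claim}
\begin{proof}
Let $Z_a$ be the rectangle of those cells of $[1,m]\times[1,n]$ that are fewer than $2^{a+1}$ rows and fewer than $2^{a+\delta+1}$ columns away from $z$. Every rectangle of class $(a,a+\delta)$ that contains $z$ is contained in $Z_a$. If $a'\ge a+3$, then every rectangle of class $(a',a'+\delta)$ that contains $z$ in its middle contains $Z_a$.

We count the pairs $(P,a)$ with $P\in\cP_{a,a+\delta}(z)$. For each $P$, discard the pairs with the three largest values of $a$, or all its pairs if there are fewer. At most $3M^2$ pairs are discarded. For a remaining pair $(P,a)$, we have $P\in\cP_{a',a'+\delta}(z)$ for some $a'\ge a+3$. So there are runs $P\times C$ and $P\times C'$ with $C\subseteq Z_a\subseteq C'$. By Lemma~\ref{lem:sandwich}, $P$ is a run of $A^{Z_a}$. This array does not depend on $P$ and has at most $\rho'$ runs. As $1\le a\le\log m$, at most $\rho'\log m$ pairs remain.
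\end{proof}

Grouping the terms of~\eqref{eq:sum} by $\delta=b-a$ and using $\sum_\delta2^{-|\delta|}=3$, we obtain $\cO(mn(M^2+\rho'\log m))$.

\medskip\noindent\textbf{Lower bound.}
It suffices to attain each of the two terms separately. Lemma~\ref{lem:corners} gives $\Omega(M^2mn)$ runs.

For the other term, take a binary $n_1\times\cdots\times n_{d-2}$ array $A_1$ with $\Omega(\rho')$ runs. It exists by induction on $d$, starting from dimensions one (Section~\ref{sec:prelim}) and two (Theorem~\ref{thm:2d}). Take the $m\times n$ array $A_2$ of Lemma~\ref{lem:levels} and set $A[x,z]=A_1[x]\oplus A_2[z]$.

Let $P$ be a run of $A_1$ and $C$ a run of $A_2$. For $t\le d-2$, the summand $A_2[z]$ cancels whenever two layers in direction $t$ are compared. So the $t$th string of $P\times C$ in $A$ is similar to the $t$th string of $P$ in $A_1$. In the same way, its last two strings are similar to the two strings of $C$ in $A_2$. Hence $P\times C$ is a run, and $A$ has $\Omega(\rho'mn\log m)$ runs.
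\end{proof}

\begin{corollary}
For $2\le n_1\le n_2\le n_3$ we have $\rho(n_1,n_2,n_3)=\Theta(n_1n_2n_3(n_1+\log n_2))$. For every fixed $d\ge3$, the maximum number of runs in a $d$-dimensional cube of side $n$ is $\Theta(n^{2d-2})$.
\end{corollary}
\begin{proof}
The first statement is Theorem~\ref{thm:all} with $\rho(n_1)=\Theta(n_1)$. The second follows by induction on $d$. A cube of dimension $d-2$ has $\cO(n)$ runs if $d=3$, $\cO(n^2\log n)$ runs if $d=4$, and $\cO(n^{2d-6})$ runs if $d\ge5$. In each case the term $(n_1\cdots n_{d-2})^2=n^{2d-4}$ dominates in Theorem~\ref{thm:all}.
\end{proof}

\section{Final Remarks}
The maximum number of runs in a cube of side $n$ is $\Theta(n)$ in one dimension, $\Theta(n^2\log n)$ in two, and $\Theta(n^{2d-2})$ in $d\ge3$ dimensions. Theorems~\ref{thm:2d} and~\ref{thm:all} give the order for all other shapes. We made no attempt to optimize the constants.

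Two questions about $n\times n$ arrays remain:
\begin{itemize}
\item Does $\rho(n,n)/(n^2\log n)$ converge, and to what value?
\item Can the 2D-runs of an array over an integer alphabet be listed in $\cO(n^2+\textsf{output})$ time?
\end{itemize}

\end{document}
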